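\documentclass[12pt,fleqn]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsec}[theorem]{}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
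\newcommand{\cW}{\mathcal{W}}
\newcommand{\mult}[1]{\langle #1\rangle}
\begin{document}

\title[]{Group graded Rickard equivalences\\ with diagonal vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that a group graded Rickard or stable equivalence between block extensions preserves defect groups and fusion, and induces graded Rickard equivalences at local levels, as soon as the terms of the complex have twisted diagonal vertices. The grading group and the sources are arbitrary. The equivalences between normalizers involve a $2$-cocycle, which is trivial when the sources are endopermutation modules. In that case we also prove a converse.
\end{abstract}

\maketitle

\section{Introduction}

An equivalence between two blocks is most useful when it is inherited by the blocks of local subgroups. J.~Rickard \cite{Ri} obtained this property for splendid equivalences by means of the Brauer construction. L.~Puig \cite{Puig} obtained it for his basic equivalences, where permutation modules are replaced by endopermutation modules, and he proved that these equivalences preserve defect groups and fusion. The passage from centralizers to normalizers was made by L.~Puig and Y.~Zhou \cite{PZ1}, \cite{PZ2}. More recently, normalizers of Brauer pairs have been treated by X.~Huang \cite{H1} for stable equivalences of Morita type with endopermutation source, and by J.~Breland and S.~Miller \cite{BM} for splendid Rickard equivalences, following the work of R.~Boltje and P.~Perepelitsky \cite{BP}.

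Now let $N$ and $N'$ be normal subgroups of finite groups $G$ and $G'$ with a common quotient $\Gamma$, and let $b$ and $b'$ be invariant blocks of $N$ and $N'$. T.~Cocone\c t and A.~Marcus \cite[Theorem 6.9]{CM} proved that a $\Gamma$-graded basic Morita equivalence between the extensions of $b$ and $b'$ gives graded basic Morita equivalences, over the residue field $k$, between certain subgroups of the normalizers of local pointed groups. Together with C.-C.~Todea, they extended this to the whole normalizers $N_G(Q_\delta)$ and showed that graded fusion is preserved \cite{CMT1}, \cite{CMT2}. Rickard and stable equivalences are left aside in \cite{CM}, where it is suggested that $\Gamma$ should then be assumed to be a $p'$-group, as in \cite{M1}.

All these results concern modules with endopermutation sources. For a Morita equivalence this is the same as having twisted diagonal vertices \cite[Corollary 7.4]{Puig}. For Rickard complexes the condition on vertices is strictly weaker, as we show in Example \ref{e:carlson}. The purpose of this paper is to prove that the condition on vertices alone suffices for the local theory, for every grading group $\Gamma$.

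Our main result is Theorem \ref{t:main}. It starts from a complex $X$ whose terms have twisted diagonal vertices, and which induces a $\Gamma$-graded Rickard equivalence, or only a graded stable equivalence, between $kGb$ and $kG'b'$. It states that $b$ and $b'$ have isomorphic defect groups in $G$ and $G'$, with the same graded fusion, and that for corresponding nontrivial Brauer pairs $(Q,e)$ and $(Q',e')$ an explicit complex, again with twisted diagonal vertices, induces an $N_G(Q,e)/C_N(Q)$-graded Rickard equivalence between
\[kN_G(Q,e)e\qquad\text{and}\qquad k_\alpha N_{G'}(Q',e')e'.\]
The cocycle $\alpha$ is always trivial on $Q'C_{G'}(Q',e')$. It is trivial altogether if the terms of $X$ have endopermutation sources, no compatibility between these sources being required. The field $k$ is arbitrary in that case, and algebraically closed otherwise. The local equivalences of \cite{CM}, \cite{CMT1}, \cite{H1} and \cite{BM} are special cases (Remark \ref{r:compare}). For arbitrary sources the theorem appears to be new even when $\Gamma=1$, and this includes the invariance of defect groups and fusion systems.

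The Brauer construction is not suited to arbitrary sources. In Section \ref{s:mult} we replace it by the quotient by negligible maps, which goes back to D.~Benson and J.~Carlson \cite{BC} and is known in the theory of tensor categories as semisimplification \cite{EO}. The resulting functors are Puig's multiplicity modules, and for endopermutation sources they are a form of the slash functors of E.C.~Dade \cite{D} and E.~Biland \cite{Bi}. Proposition \ref{p:fixed} describes their behaviour on the fixed points of a normal subgroup. In Section \ref{s:linked} we use this to match the Brauer pairs of $b$ and $b'$, along the lines of \cite{BP}. The main difficulty is that our functors are not transitive, so it is not clear that the matching respects inclusions. We prove that it does by means of a trace formula.

The main theorem is proved in Section \ref{s:local}. In Section \ref{s:converse} we prove our second result, Theorem \ref{t:converse}, which characterizes graded Rickard and stable equivalences with endopermutation sources by local conditions. It is a graded counterpart of theorems of R.~Rouquier \cite[Theorem 5.6]{Ro} and M.~Linckelmann \cite{L}, and it identifies the additional conditions which are needed when $p$ divides $|\Gamma|$.

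Our general references are \cite{The} for $G$-algebras and \cite{M2} for group graded algebras.

\section{Preliminaries}\label{s:prelim}

Throughout, $k$ is a field of characteristic $p>0$, modules are finite dimensional, and complexes are bounded. The sign $\simeq$ stands for homotopy equivalence.

\begin{subsec} We fix finite groups $G$ and $G'$ and epimorphisms $\omega:G\to\Gamma$ and $\omega':G'\to\Gamma$, with kernels $N$ and $N'$. We need the three fibre products
\[\ddot G=G\times_\Gamma G',\qquad \dot G=G\times_\Gamma G,\qquad \dot G'=G'\times_\Gamma G'.\]
Let $b\in kN$ and $b'\in kN'$ be blocks which are invariant under $G$ and $G'$ respectively. The $\Gamma$-graded algebras $A=kGb$ and $A'=kG'b'$ have $1$-components $B=kNb$ and $B'=kN'b'$. We regard $B$ as a $k\dot G$-module by $(g,h)a=gah^{-1}$, and likewise $B'$ as a $k\dot G'$-module.
\end{subsec}

\begin{subsec}\label{n:X} Let $X$ be a complex of $k\ddot G$-modules. By restriction to $N\times N'$ it is a complex of $(kN,kN')$-bimodules. We always assume that $bXb'=X$ and that the terms of $X$ are projective on either side. Inside the differential graded $\ddot G$-algebra $\End_k(X)$ we have
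\[\cE=\End_k(X)^{1\times N'}\cong X\otimes_{B'}X^*,\qquad \cE'=\End_k(X)^{N\times 1}\cong X^*\otimes_BX.\]
The groups $\dot G$ and $\dot G'$ act on these complexes by
\[(g,h)a=(g,g')\circ a\circ(h,g')^{-1},\qquad (g',h')a'=(g,h')\circ a'\circ(g,g')^{-1},\]
where $g,h,g',h'$ have the same image in $\Gamma$.
\end{subsec}

\begin{definition}\label{d:rickard} We call $X$ a \emph{$\Gamma$-graded Rickard complex} if there are chain maps $B\to\cE$ over $k\dot G$ and $B'\to\cE'$ over $k\dot G'$ with contractible cones. We call it a \emph{$\Gamma$-graded stable complex} if there are such maps whose cones are homotopy equivalent to complexes of projective modules.
\end{definition}

\begin{subsec}\label{n:graded} Taking $1$-components is an equivalence from graded bimodules over strongly graded algebras to modules over the diagonal subalgebra \cite[Lemma 1.6.3]{M2}. If $\ddot X=A\otimes_BX$ is the complex of graded $(A,A')$-bimodules corresponding to $X$, then $\ddot X\otimes_{A'}\ddot X^*$ and $\ddot X^*\otimes_A\ddot X$ correspond to $\cE$ and $\cE'$. So $X$ is a graded Rickard complex precisely when $\ddot X$ induces a graded Rickard equivalence between $A$ and $A'$. If $X$ is a module, this is a graded Morita equivalence. Graded stable complexes include the graded Rickard complexes and the $1$-components of the bimodules inducing graded stable equivalences of Morita type. Both notions are preserved by \emph{truncation}, that is, by restriction to the inverse images of a subgroup of $\Gamma$.

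We also need a twisted version. Let $\alpha$ be a normalized $2$-cocycle of $\Gamma$ with values in $k^\times$, inflated to $G'$ and $\ddot G$. The diagonal subalgebras of $kG\otimes(k_\alpha G')^{\mathrm{op}}$ and of $k_\alpha G'\otimes(k_\alpha G')^{\mathrm{op}}$ are $k_{\alpha^{-1}}\ddot G$ and $k\dot G'$. For a complex of $k_{\alpha^{-1}}\ddot G$-modules, the formulas in \ref{n:X} still define ordinary actions of $\dot G$ and $\dot G'$, because the scalars cancel. Definition \ref{d:rickard} then describes the graded Rickard equivalences between $kGb$ and $k_\alpha G'b'$.
\end{subsec}

\begin{definition} A subgroup of a direct product of two groups is \emph{diagonal} (or twisted diagonal) if it is a $p$-group on which both projections are injective. The complex $X$ is \emph{diagonal} if all indecomposable summands of its terms have diagonal vertices. A module or a complex \emph{has endopermutation sources} if all indecomposable summands of its terms have endopermutation sources.
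\end{definition}

By the Mackey formula, these properties pass to restrictions. All the above definitions make sense for lattices over a complete discrete valuation ring $\mathcal O$ with residue field $k$, and they are preserved by reduction to $k$. Our results therefore apply to equivalences given over $\mathcal O$. A graded basic Morita equivalence in the sense of \cite[Definition 4.2]{CM} is the case of a diagonal graded Rickard complex which is a module with endopermutation source.

\begin{subsec}\label{n:pairs} Let $Q$ be a $p$-subgroup of $G$, not necessarily contained in $N$, and let $\Br_Q:(kN)^Q\to kC_N(Q)$ be the Brauer map. A \emph{Brauer pair} is a pair $(Q,e)$ with $e$ a block of $kC_N(Q)$. It is a \emph{$b$-pair} if $\Br_Q(b)e=e$. We use the following facts from \cite{BrP} (see also \cite[Part IV, Section 2]{AKO}). The Brauer pairs form a $G$-poset. Given $(R,f)$ and $Q\le R$, there is a unique $e$ with $(Q,e)\le(R,f)$. If $Q$ is normal in $R$, this relation means that $R$ fixes $e$ and $\Br_R(e)f=f$. The maximal $b$-pairs are conjugate under $G$, and their first components are the defect groups of $b$ in $G$.

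Let $(P,e_P)$ be a maximal $b$-pair, and write $(Q,e_Q)$ for its subpairs. We denote by $\cF^\Gamma(P,e_P)$ the category of subgroups of $P$ in which the morphisms $Q\to R$ are the pairs $(c_g,\omega(g))$, where $g\in G$ satisfies ${}^g(Q,e_Q)\le(R,e_R)$ and $c_g:Q\to R$ is conjugation by $g$. This is the analogue for Brauer pairs of the extended local category studied in \cite{CMT2}. For $\Gamma=1$ it is the fusion system of $b$.
\end{subsec}

\begin{subsec}\label{n:dade} We recall two results of Dade \cite{D}. An endopermutation $kQ$-module $U$ is \emph{capped} if the Brauer quotient $\End_k(U)(Q)$ is nonzero.

1) A capped module has, up to isomorphism, a unique indecomposable summand $W$ with vertex $Q$, called its \emph{cap}, and $\End_k(W)(Q)\cong k$. Thus $W\otimes W^*$ is the sum of $k$ and of modules induced from proper subgroups.

2) Let $Q$ be abelian, and let $\Omega_{Q/R}$ be the augmentation ideal of $k(Q/R)$. Every capped module has the same cap as exactly one module
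\[\bigotimes_{R<Q}\Omega_{Q/R}^{\otimes n_R}\qquad(n_R\in\mathbb Z)\]
in which $n_R=0$ if $|Q/R|=2$, and $n_R\in\{0,1\}$ if $Q/R$ is cyclic. Negative powers are powers of the dual.
\end{subsec}

\section{Negligible maps and multiplicity modules}\label{s:mult}

\begin{subsec}\label{n:negl} Let $Q$ be a $p$-group. For a $kQ$-module $U$ we set
\[U\{Q\}=U^Q/(U^Q\cap J(kQ)U).\]
This is an additive functor, and we apply it to complexes term by term. Relative traces from proper subgroups lie in $J(kQ)U$. Hence the functor kills the modules induced from proper subgroups, and on permutation modules it agrees with the Brauer quotient.

Under the trace pairing, $J(kQ)\Hom_k(U,U')$ is the orthogonal of $\Hom_{kQ}(U',U)$. So $\Hom_k(U,U')\{Q\}$ is the quotient of $\Hom_{kQ}(U,U')$ by the \emph{negligible} maps, that is, by the maps $f$ such that $\tr(gf)=0$ for all $g\in\Hom_{kQ}(U',U)$. These form an ideal in the category of $kQ$-modules.

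Let $\cW(Q)$ be the set of isomorphism classes of the $kQ$-modules $W$ of dimension prime to $p$ for which $\End_{kQ}(W)$ is local with residue field $k$. For $W\in\cW(Q)$ we set
\[U\mult{Q,W}=\Hom_k(W,U)\{Q\}.\]
A map $W\to U$ is negligible if and only if it is not split injective, so the dimension of this space is the multiplicity of $W$ as a summand of $U$.

We say that $U$ is \emph{admissible} if each of its indecomposable summands either lies in $\cW(Q)$ or has only endomorphisms of trace zero. If $k$ is algebraically closed, every module is admissible. Over any field, the modules with endopermutation sources are admissible, by \ref{n:dade}~1) and Higman's criterion.
\end{subsec}

The next lemma is a form of \cite[Theorem 2.1]{BC}.

\begin{lemma}\label{l:BC} For admissible $kQ$-modules $U$ and $U'$, composition of maps induces an isomorphism
\[\Hom_k(U,U')\{Q\}\cong\bigoplus_{W\in\cW(Q)}\Hom_k(U\mult{Q,W},U'\mult{Q,W}).\]
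If $c\in\End_{kQ}(U)$ induces $c_W$ on $U\mult{Q,W}$, then $\tr(c)=\sum_W\dim W\cdot\tr(c_W)$.
\end{lemma}

\begin{proof} By additivity we may take $U$ and $U'$ indecomposable. If one of them has only endomorphisms of trace zero, then all maps from it or to it are negligible, and both sides vanish. Let $U,U'\in\cW(Q)$. If they are not isomorphic, every composite $U\to U'\to U$ is nilpotent, and both sides vanish again. If $U=U'$, both sides are the residue field $k$ of $\End_{kQ}(U)$, and $\tr(c)$ is $\dim U$ times the residue of $c$.
\end{proof}

\begin{subsec}\label{n:cocycle} Let $W\in\cW(Q)$, and let $J$ be the radical of $\End_{kQ}(W)$. Consider the group of all pairs $(\varphi,s)\in\Aut(Q)\times\mathrm{GL}(W)$ such that $s(uw)=\varphi(u)s(w)$ for $u\in Q$ and $w\in W$. The pairs $(c_u,u(1+j))$ with $u\in Q$ and $j\in J$ form a normal subgroup. Since $Z(Q)$ acts on $W$ through $1+J$, the quotient is a central extension by $k^\times$ of the stabilizer $\Out(Q)_W$ of $W$. We choose a normalized set-theoretic section of this extension, and denote its cocycle by $\alpha_W$.

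Suppose that $Q$ is a subgroup of a finite group $K$, and let $N_K(Q,W)$ be the stabilizer of $W$ in $N_K(Q)$. For $x$ in this group, choose a pair $(c_x,s_x)$ lying over our section. It is unique up to $1+J$. For any $kK$-module $U$, the rule
\[x*f=x\circ f\circ s_x^{-1}\]
makes $U\mult{Q,W}$ a module over $k_{\alpha_W^{-1}}N_K(Q,W)$, functorially in $U$. The group $Q$ acts trivially, and $C_K(Q)$ acts through its action on $U$.
\end{subsec}

The second assertion of the following lemma is due to Puig \cite{P86}. We give a proof, by reduction to Dade's abelian case, in order to make it clear that nothing is required of $k$.

\begin{lemma}\label{l:split} The order of the class $[\alpha_W]\in H^2(\Out(Q)_W,k^\times)$ divides $\dim W$. If $W$ is an endopermutation module, then $[\alpha_W]=1$.
\end{lemma}

\begin{proof} The map $(\varphi,s)\mapsto\det s$ induces a homomorphism from the central extension to $k^\times$ which raises scalars to the power $\dim W$. This proves the first assertion.

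For the second, it is now enough to consider the restriction $\alpha$ of $\alpha_W$ to a Sylow $q$-subgroup, where $q\ne p$. We lift this subgroup to a $q$-subgroup $F$ of $\Aut(Q)$. Modulo scalars, the pairs $(\varphi,s)$ with $\varphi\in F$ form an extension of $F$ by $1+J$. This extension splits, because the quotients $(1+J^i)/(1+J^{i+1})$ are $\mathbb F_p$-vector spaces. Hence $W$ extends to a $k_\alpha(Q\rtimes F)$-module.

It remains to prove the following claim, by induction on $|Q|$. If $F$ acts on a $p$-group $Q$, and there is a $k_\alpha(Q\rtimes F)$-module $U$ which is an endopermutation $kQ$-module with $\End_k(U)(Q)\cong k$, then $[\alpha]=1$ in $H^2(F,k^\times)$.

If $Q=1$, then $\dim U=1$ and the claim is clear. Otherwise let $Z=Z(Q)$, let $W_0$ be the cap of $\Res_ZU$, and let $U_0$ be the $kZ$-module with cap $W_0$ given by \ref{n:dade}~2). As $W_0$ is $F$-stable, the exponents $n_R$ are constant on $F$-orbits. So $U_0$ is an ordinary $k(Z\rtimes F)$-module, on which $F$ acts by permuting the factors. Moreover $\End_k(U_0)(Z)\cong k$, so $W_0$ occurs exactly once in $U_0$. Set
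\[U_1=\Hom_k(U_0,U)\{Z\}\cong U\mult{Z,W_0}.\]
Letting $Q$ act through $U$, and $F$ through both $U$ and $U_0$, we make $U_1$ a $k_\alpha((Q/Z)\rtimes F)$-module. By Lemma \ref{l:BC}, the $Q/Z$-algebras $\End_k(U_1)$ and $\End_k(U)(Z)$ are isomorphic. Therefore $U_1$ is an endopermutation module with $\End_k(U_1)(Q/Z)\cong k$, and the induction hypothesis applies.
\end{proof}

When $W$ is an endopermutation module, we choose the section in \ref{n:cocycle} to be a homomorphism, so that $\alpha_W=1$.

\begin{lemma}\label{l:mackey} In the situation of \ref{n:cocycle}, let $I=N_K(Q,W)$. Then $U\mult{Q,W}$ is a summand of a sum of modules induced from subgroups $S$ such that $Q\le S\le I$ and $S$ is contained in a vertex of an indecomposable summand of $U$. If $U$ has endopermutation (respectively trivial) sources and $U\mult{Q,W}\ne0$, then $W$ is an endopermutation (respectively trivial) module, and $U\mult{Q,W}$ has endopermutation (respectively trivial) sources.
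\end{lemma}

\begin{proof} By the Mackey formula, $\Res_IU$ is a summand of a sum of modules $\Ind_S^IV$, where $S$ lies in a vertex of a summand of $U$ and $V$ is the restriction of a source. If $Q\not\le S$, then $\Res_Q\Ind_S^IV$ is a sum of modules induced from proper subgroups, and it contributes nothing. If $Q\le S$, then $Q$ stabilizes every $x\otimes V$, and $(\Ind_S^IV)\mult{Q,W}$ is induced from $V\mult{Q,W}$.

Suppose that $V\mult{Q,W}\ne0$, so that $W$ is a summand of $\Res_QV$. If $V$ is an endopermutation module, then so is $W$, and by Lemma \ref{l:BC} the $kS$-module $\End_k(V\mult{Q,W})$ is a summand of the permutation module $\End_k(V)(Q)$. If $V$ is trivial, then so are $W$ and $V\mult{Q,W}$.
\end{proof}

The following result takes the place of Rickard's computation \cite[Section 4]{Ri} of the Brauer quotient of a tensor product of permutation bimodules.

\begin{proposition}\label{p:fixed} Let $L$ be a normal subgroup of a finite group $K$ such that $Q=K/L$ is a $p$-group. Let $U$ be a $kK$-module which is projective relative to the subgroups meeting $L$ trivially. Then the inclusions $U^K\subseteq U^R$ induce an isomorphism
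\[U^L\{Q\}\cong\bigoplus_R U\{R\}^{C_L(R)},\]
where $R$ runs over the complements of $L$ in $K$, up to $L$-conjugacy.
\end{proposition}

\begin{proof} Since $J(kQ)U^L=J(kR)U^L\subseteq J(kR)U$, the map is well defined, and it is natural in $U$. We may therefore assume that $U=\Ind_S^KV$ with $S\cap L=1$.

Suppose that $SL\ne K$. Then $U^L\cong\Ind_{SL/L}^QV$, and the restriction of $U$ to any complement is a sum of modules induced from subgroups of order at most $|S|<|Q|$. So both sides are zero.

Suppose that $S$ is a complement. Then $U=\bigoplus_{l\in L}l\otimes V$, and $v\mapsto\sum_l l\otimes v$ identifies $V\{S\}$ with $U^L\{Q\}$. A complement $R$ permutes the summands $l\otimes V$, and it stabilizes $l\otimes V$ if and only if $R={}^lS$. The orbits of length greater than one contribute nothing to $U\{R\}$. Hence $U\{R\}=0$ unless $R$ is $L$-conjugate to $S$. Since $N_L(S)=C_L(S)$, we also get
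\[U\{S\}=\bigoplus_{l\in C_L(S)}l\otimes V\{S\}.\]
Our map sends $v\in V\{S\}$ to $\sum_{l\in C_L(S)}l\otimes v$, so it is an isomorphism onto the $C_L(S)$-fixed points.
\end{proof}

\section{Linked Brauer pairs}\label{s:linked}

In this section $X$ is a diagonal complex as in \ref{n:X}, and we assume that $k$ is algebraically closed or that $X$ has endopermutation sources. The restrictions of the terms of $X$ to $p$-subgroups are then admissible. We write $L=1\times N'$, and by $N'$-conjugacy and $N$-conjugacy we mean conjugacy under $1\times N'$ and $N\times1$. Each statement has a symmetric version, in which $G$ and $G'$ are interchanged and $\cE$ is replaced by $\cE'$.

\begin{subsec}\label{n:linked} If $\ddot Q$ is a diagonal subgroup of $\ddot G$, we denote its projections by $Q$ and $Q'$, and we say that $\ddot Q$ \emph{lies over} $Q$. Its normalizer in $L$ is $1\times C_{N'}(Q')$. Let $W\in\cW(\ddot Q)$. By Lemma \ref{l:mackey}, $X\mult{\ddot Q,W}$ is a diagonal complex. In particular, its terms are $(kC_N(Q),kC_{N'}(Q'))$-bimodules which are projective on either side. An element $a\in(kN)^Q$ acts on it as $\Br_Q(a)$, since $a-\Br_Q(a)$ is a sum of traces from proper subgroups.

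Let $e$ and $e'$ be blocks of $kC_N(Q)$ and $kC_{N'}(Q')$. We say that the quadruple $(\ddot Q,W,e,e')$ is \emph{linked} if the complex
\[eX\mult{\ddot Q,W}e'\]
is not acyclic. In this case $(Q,e)$ is a $b$-pair and $(Q',e')$ is a $b'$-pair, and we say that the quadruple \emph{lies over} these pairs. The group $\ddot G$ permutes the linked quadruples.
\end{subsec}

\begin{subsec}\label{n:decomp} Let $Q$ be a $p$-subgroup of $G$. It acts on $\cE$ through $\Delta Q=\{(u,u)\mid u\in Q\}$. Apply Proposition \ref{p:fixed} to the inverse image $K$ of $Q$ in $\ddot G$ and to the terms of $\End_k(X)$. These are projective relative to diagonal subgroups, so only diagonal complements contribute. Together with Lemma \ref{l:BC}, this gives an isomorphism of differential graded algebras
\begin{equation}\label{eq:decomp}
\cE\{Q\}\cong\prod_{(\ddot Q,W,e')}\End_{kC_{N'}(Q')}(X\mult{\ddot Q,W}e').
\end{equation}
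Here $\ddot Q$ is diagonal and lies over $Q$, $W\in\cW(\ddot Q)$, $e'$ is a block of $kC_{N'}(Q')$, and the triples are taken up to $N'$-conjugacy. For such a triple $\tau$, the component $\rho_\tau(a)$ of an element $a\in\cE^Q$ is the map induced by $a$ on $X\mult{\ddot Q,W}e'$.

By transport of structure, an element $x\in N_{\ddot G}(K)$ carries the factor indexed by the class of $\tau$ to the one indexed by the class of ${}^x\tau$. If $x$ fixes $\tau$, then $\rho_\tau({}^xa)$ is the conjugate of $\rho_\tau(a)$ by the operator $f\mapsto x*f$ of \ref{n:cocycle}.
\end{subsec}

\begin{proposition}\label{p:unique} Let $(Q,e)$ be a $b$-pair. Assume that $X$ is a graded Rickard complex, or that $X$ is a graded stable complex and $Q\ne1$.

{\rm1)} Up to $N'$-conjugacy, exactly one linked quadruple $(\ddot Q,W,e,e')$ lies over $(Q,e)$.

{\rm2)} Let $H=N_G(Q,e)$ and $H'=N_{G'}(Q',e')$, and let $\ddot H$ be the stabilizer of this quadruple in $\ddot G$. There is an isomorphism
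\[E:=H/C_N(Q)\cong H'/C_{N'}(Q')\]
such that $\ddot H=H\times_EH'$.

{\rm3)} The cocycle $\alpha_W$ of $\ddot H$ is inflated from the quotient $H/QC_H(Q)$ of $E$, and the complex $Y=eX\mult{\ddot Q,W}e'$ of $k_{\alpha_W^{-1}}\ddot H$-modules is a diagonal $E$-graded Rickard complex.
\end{proposition}

\begin{proof} 1) Let $C=C_N(Q)$ and $\dot H=(C\times1)\Delta H$. The functor $U\mapsto eU\{\Delta Q\}e$ from $k\dot G$-modules to $k\dot H$-modules is additive, it kills the projective modules if $Q\ne1$, and it sends $B$ to $kCe$. Applying it to the map $B\to\cE$ and using (\ref{eq:decomp}), we obtain a homotopy equivalence over $k\dot H$
\begin{equation}\label{eq:cut}
kCe\simeq e\cE\{Q\}e\cong\prod_{(\ddot Q,W,e')}\End_{kC_{N'}(Q')}(eX\mult{\ddot Q,W}e').
\end{equation}
The factors are complexes of $(kC,kC)$-bimodules, and the bimodule $kCe$ is indecomposable. So exactly one factor has nonzero homology. A complex of projective modules is acyclic if and only if it is contractible, that is, if and only if its endomorphism complex is acyclic. This proves 1).

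2) Clearly $\ddot H\le H\times H'$. Let $h\in H$, and choose $g'$ with $(h,g')\in\ddot G$. The conjugate of our quadruple by $(h,g')$ is linked and lies over $(Q,e)$. By 1), $(h,n'g')\in\ddot H$ for some $n'\in N'$. Thus $\ddot H\to H$ is onto, and its kernel is $1\times C'$, where $C'=C_{N'}(Q')$. By the symmetric version of 1), $\ddot H\to H'$ is onto with kernel $C\times1$. The assertion follows from Goursat's lemma.

3) The image of $\ddot H$ in $\Out(\ddot Q)\cong\Out(Q)$ is $H/QC_H(Q)$, which gives the statement about $\alpha_W$. The group $\dot H=H\times_EH$ permutes the factors in (\ref{eq:cut}). It therefore stabilizes the factor $\End_{kC'}(Y)$ and the product $Z$ of all the others. By 2) and the last sentence of \ref{n:decomp}, its action on $\End_{kC'}(Y)$ is the one attached to $Y$ in \ref{n:X} and \ref{n:graded}. Since $kCe$ is indecomposable in the homotopy category of $k\dot H$-modules, $Z$ is contractible over $k\dot H$. Hence $kCe\simeq\End_{kC'}(Y)$ over $k(H\times_EH)$. By symmetry, $kC'e'\simeq\End_{kC}(Y)$ over $k(H'\times_EH')$. Finally, $Y$ is diagonal by Lemma \ref{l:mackey}.
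\end{proof}

We now compare the linked quadruples belonging to different subgroups. For this we need two trace forms.

\begin{subsec}\label{n:trace} Let $C$ be a finite group and $Y$ a complex of projective $kC$-modules. Every $a\in\End_{kC}(Y)$ of degree $0$ can be written $a=\Tr_1^C(c)$ with $c\in\End_k(Y)$ of degree $0$. We set
\[t_C(a)=\str(c):=\sum_i(-1)^i\tr(c|_{Y^i}).\]
The terms of $\End_k(Y)$ are projective, so the kernel of $\Tr_1^C$ is spanned by the elements ${}^xc-c$ with $x\in C$. Hence $t_C$ is well defined. It vanishes on boundaries, because $\str(dh+hd)=0$.

\emph{If $Y$ is not acyclic, then $t_C(a)\ne0$ for some cycle $a$ of degree $0$.} Indeed, the equality $t_C(a\circ\Tr_1^C(c))=\str(ac)$ shows that $(a_1,a_2)\mapsto t_C(a_1a_2)$ is a perfect pairing between the components of degrees $n$ and $-n$ of $\End_{kC}(Y)$. By the Leibniz rule, the differential is self-adjoint up to sign, so in degree $0$ the boundaries are the orthogonal of the cycles. If $t_C$ vanished on all cycles, the identity of $Y$ would be a boundary.
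\end{subsec}

\begin{subsec}\label{n:localtrace} Let $\ddot Q$ be diagonal, and let $e'$ be a block of $kC_{N'}(Q')$. For $a\in\cE^Q$ of degree $0$ we set
\[t_{\ddot Q,e'}(a)=\sum_{W\in\cW(\ddot Q)}\dim W\cdot t_{C_{N'}(Q')}\bigl(\rho_{(\ddot Q,W,e')}(a)\bigr).\]
This form factors through $\cE\{Q\}$, where it vanishes on boundaries. Its value does not change when $a$ and $(\ddot Q,e')$ are conjugated by the same element of $\ddot G$. In particular, the form depends only on the $N'$-class of $(\ddot Q,e')$.

Let $S$ be a diagonal subgroup over $Q$, and let $c\in\End_k(X)^S$ have degree $0$. Write $r_y$ for right multiplication by $y\in kN'$ on $X$. Then
\begin{equation}\label{eq:trace}
t_{\ddot Q,e'}(\Tr_1^L(c))=\begin{cases}\str(c\,r_{e'})&\text{if }\ddot Q=S,\\ 0&\text{if $\ddot Q$ is not $N'$-conjugate to $S$.}\end{cases}
\end{equation}
To see this, note that $\ddot Q$ permutes the summands of $\Tr_1^L(c)=\Tr_S^{LS}(c)$ as it permutes the cosets $lS$. In the second case there is no fixed coset, so the image of $\Tr_1^L(c)$ in $\End_k(X)\{\ddot Q\}$ is zero. In the first case this image is that of $\Tr_1^{C_L(S)}(c)$. The left side of (\ref{eq:trace}) is then $\sum_W\dim W\cdot\str((c\,r_{e'})_W)$, which equals $\str(c\,r_{e'})$ by Lemma \ref{l:BC}.
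\end{subsec}

\begin{lemma}\label{l:formula} Let $\ddot R$ be a diagonal subgroup of $\ddot G$, let $\ddot Q$ be a subgroup of index $p$ in $\ddot R$, and let $e'$ be a block of $kC_{N'}(Q')$ fixed by $R'$. Let $\Sigma$ be the set of pairs $(S,f')$ such that $S$ is a diagonal subgroup over $R$ containing $\ddot Q$, and $(Q',e')\le(S',f')$, where $S'$ is the image of $S$ in $G'$. Then, for all $a\in\cE^R$ of degree $0$,
\[t_{\ddot Q,e'}(a)=\sum_{(S,f')}t_{S,f'}(a),\]
where $(S,f')$ runs over $\Sigma$ up to $N'$-conjugacy.
\end{lemma}

\begin{proof} Let $K=L\ddot R$. Since $X$ is diagonal, Higman's criterion shows that $\cE^R=\End_k(X)^K$ is spanned by traces from diagonal subgroups. So we may assume that $a=\Tr_S^K(c)$, where $S\le K$ is diagonal and $c\in\End_k(X)^S$ has degree $0$. Let $\bar S$ be the image of $S$ in $R$.

Suppose first that $\bar S\ne R$. Then $a=\Tr_{\bar S}^R(a_0)$ with $a_0\in\cE^{\bar S}$, so the right side is zero. If $\bar S\le Q$, then $a$ is a sum of $p$ conjugates under $R$ of an element of $\cE^Q$. As $\ddot R$ fixes $(\ddot Q,e')$, the left side is zero. If $\bar S\not\le Q$, then $R=Q\bar S$ and $a=\Tr_{Q\cap\bar S}^Q(a_0)$ with $Q\cap\bar S\ne Q$. Again the left side is zero.

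Now suppose that $\bar S=R$, so that $a=\Tr_1^L(c)$. If no $N'$-conjugate of $S$ contains $\ddot Q$, both sides vanish by (\ref{eq:trace}), applied to $S$ and to its subgroup over $Q$. Otherwise we conjugate $S$ and $c$ by an element of $L$, which does not change $a$, and assume that $\ddot Q\le S$. Then $S$ lies in $N_K(\ddot Q)=C_L(\ddot Q)\ddot R$, so it fixes $e'$. If $l\in L$ and $\ddot Q\le{}^lS$, then $l\in C_L(\ddot Q)$, so $l$ fixes $e'$ as well. Hence the classes which can contribute to the right side are represented, once each, by the pairs $(S,f')$ with $\Br_{S'}(e')f'=f'$. By (\ref{eq:trace}), the equality to be proved becomes
\[\str(c\,r_{e'})=\str(c\,r_{\Br_{S'}(e')}).\]
As $S$ fixes $c$, the function $n'\mapsto\str(c\,r_{n'})$ is constant on the orbits of $S'$ in $N'$. The element $e'-\Br_{S'}(e')$ is a linear combination of sums of orbits of length divisible by $p$, and the equality follows.
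\end{proof}

\begin{proposition}\label{p:ideal} Let $X$ be a graded stable complex, and let $(\ddot R,V,f,f')$ be a linked quadruple. Let $\ddot Q\le\ddot R$, $(Q,e)\le(R,f)$ and $(Q',e')\le(R',f')$. Then $(\ddot Q,W,e,e')$ is linked for some $W\in\cW(\ddot Q)$.
\end{proposition}

\begin{proof} By induction we may assume that $|R:Q|=p$. By \ref{n:trace}, there is a cycle $a_0$ of degree $0$ in $\End_{kC_{N'}(R')}(fX\mult{\ddot R,V}f')$ such that $t_{C_{N'}(R')}(a_0)\ne0$. Using (\ref{eq:decomp}), we regard $a_0$ as a cycle of $\cE\{R\}$ whose other components are zero.

Since $R\ne1$, the map $B\to\cE$ induces a homotopy equivalence $B\{R\}\to\cE\{R\}$. Since moreover $B^R\to B\{R\}$ is onto, there is a cycle $a\in\cE^R$ whose image in $\cE\{R\}$ is homologous to $a_0$. We have $e\in(kN)^R$ and $\Br_R(e)f=f$, so the cycle $eae\in\cE^R$ has the same property. In Lemma \ref{l:formula}, applied to $eae$, only the class of $(\ddot R,f')$ contributes, and we get
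\[t_{\ddot Q,e'}(eae)=\dim V\cdot t_{C_{N'}(R')}(a_0)\ne0.\]
Hence, for some $W$, the chain map $\rho_{(\ddot Q,W,e')}(eae)$ is not homotopic to zero. It factors through $eX\mult{\ddot Q,W}e'$. This complex of projective $kC_{N'}(Q')$-modules is therefore not contractible, and so it is not acyclic.
\end{proof}

\section{Local graded Rickard equivalences}\label{s:local}

We can now prove our main result.

\begin{theorem}\label{t:main} Let $X$ be a diagonal $\Gamma$-graded stable complex for $A=kGb$ and $A'=kG'b'$, for instance a diagonal $\Gamma$-graded Rickard complex. Assume that $k$ is algebraically closed or that $X$ has endopermutation sources. Let $(P,e_P)$ be a maximal $b$-pair. Then there are a maximal $b'$-pair $(P',e'_{P'})$ and an isomorphism $\lambda:P\to P'$ with $\omega'\lambda=\omega|_P$ such that the following statements hold.

{\rm1)} The rule $(\varphi,x)\mapsto(\lambda\varphi\lambda^{-1},x)$ defines an isomorphism of categories
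\[\cF^\Gamma(P,e_P)\cong\cF^\Gamma(P',e'_{P'}).\]

{\rm2)} Let $1\ne Q\le P$, and set $Q'=\lambda(Q)$, $\ddot Q=\{(u,\lambda(u))\mid u\in Q\}$, $e=e_Q$ and $e'=e'_{Q'}$. There is a unique $W_Q\in\cW(\ddot Q)$ such that
\[Y_Q=eX\mult{\ddot Q,W_Q}e'\]
is not acyclic. We have
\[E:=N_G(Q,e)/C_N(Q)\cong N_{G'}(Q',e')/C_{N'}(Q'),\]
and $Y_Q$ is a diagonal complex which induces an $E$-graded Rickard equivalence between
\[kN_G(Q,e)e\qquad\text{and}\qquad k_\alpha N_{G'}(Q',e')e',\qquad\text{where }\alpha=\alpha_{W_Q}.\]

{\rm3)} The cocycle $\alpha$ is inflated from the image of $N_G(Q,e)$ in $\Out(Q)$, and the order of its class divides the $p'$-number $\dim W_Q$.

{\rm4)} If $X$ has endopermutation (respectively trivial) sources, then $\alpha=1$, and $Y_Q$ has endopermutation (respectively trivial) sources.
\end{theorem}

\begin{proof} If $P\ne1$, Proposition \ref{p:unique} gives a linked quadruple $(\ddot P,W_P,e_P,e'_{P'})$, and then $(P',e'_{P'})$ is a $b'$-pair with $|P'|=|P|$. So in all cases the defect groups of $b'$ in $G'$ have order at least $|P|$, and by symmetry they have order $|P|$. If $P=1$, both categories in 1) reduce to the group $\Gamma$, and there is nothing more to prove. If $P\ne1$, the pair $(P',e'_{P'})$ is maximal, and $\ddot P$ is the graph of an isomorphism $\lambda:P\to P'$. As $\ddot P\le\ddot G$, we have $\omega'\lambda=\omega|_P$.

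By Proposition \ref{p:ideal}, for every $1\ne Q\le P$ there is a linked quadruple
\[\theta_Q=(\ddot Q,W_Q,e_Q,e'_{Q'}).\]
The normalizer of $\ddot Q$ in $1\times N'$ centralizes $\ddot Q$, so $W_Q$ is unique by Proposition \ref{p:unique}~1). The rest of 2) is given by Proposition \ref{p:unique}~2) and 3). Statements 3) and 4) follow from that proposition and from Lemmas \ref{l:split} and \ref{l:mackey}.

It remains to prove 1). In both categories, the morphisms from the trivial subgroup to any object are indexed by $\Gamma$. Let $Q\ne1$, and let $g\in G$ satisfy ${}^g(Q,e_Q)\le(P,e_P)$. Then ${}^g(Q,e_Q)=(R,e_R)$, where $R={}^gQ$. Choose $g'\in G'$ with $\omega'(g')=\omega(g)$. The quadruples ${}^{(g,g')}\theta_Q$ and $\theta_R$ are both linked and lie over $(R,e_R)$. By Proposition \ref{p:unique}~1), we may multiply $g'$ by an element of $N'$ so that they become equal. Then
\[c_{g'}\lambda=\lambda c_g\ \text{ on }Q,\qquad {}^{g'}(Q',e'_{Q'})=(R',e'_{R'}).\]
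So $(\lambda c_g\lambda^{-1},\omega(g))=(c_{g'},\omega'(g'))$ is a morphism of $\cF^\Gamma(P',e'_{P'})$. The symmetric argument, with the same quadruples, shows that every morphism of that category arises in this way.
\end{proof}

Taking $\Gamma=1$ and passing to $1$-components in 2), we obtain a statement about ordinary blocks, in which neither the sources nor the cocycle appear.

\begin{corollary}\label{c:blocks} Let $k$ be algebraically closed. Assume that two block algebras $kGb$ and $kG'b'$ are related by a Rickard complex, or by a stable complex, whose terms have twisted diagonal vertices. Then $b$ and $b'$ have isomorphic defect groups and isomorphic fusion systems. For corresponding nontrivial Brauer pairs, the blocks $kC_G(Q)e_Q$ and $kC_{G'}(Q')e'_{Q'}$ are related by a Rickard complex whose terms have twisted diagonal vertices. \qed
\end{corollary}

\begin{corollary}\label{c:morita} Let $k$ be arbitrary, and let $X$ be an indecomposable $k\ddot G$-module with diagonal vertex and endopermutation source which induces a $\Gamma$-graded stable equivalence of Morita type between $A$ and $A'$. For $1\ne Q\le P$, the module $Y_Q$ induces an $E$-graded basic Morita equivalence between $kN_G(Q,e)e$ and $kN_{G'}(Q',e')e'$.

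It also determines a bijection $\delta\mapsto\delta'$ between the local points of $Q$ on $B$ associated with $e$ and those of $Q'$ on $B'$ associated with $e'$, and it induces graded basic Morita equivalences between $kN_G(Q_\delta)e$ and $kN_{G'}(Q'_{\delta'})e'$.
\end{corollary}

\begin{proof} The complex $Y_Q$ is concentrated in degree $0$, so the first assertion follows from Theorem \ref{t:main}~2) and 4). Through $\Br_Q$, the local points associated with $e$ correspond to the isomorphism classes of simple $kC_N(Q)e$-modules, compatibly with the action of $E$, and likewise for $e'$. The bijection between simple modules given by $Y_Q$ commutes with $E$, because $Y_Q$ is a module for the fibre product over $E$. So $\delta$ and $\delta'$ have the same stabilizer in $E$, and we truncate to this subgroup.
\end{proof}

\begin{remark}\label{r:compare} 1) Apply Corollary \ref{c:morita} to a graded basic Morita equivalence. Its last assertion gives the local equivalences of \cite[Theorem 1.2]{CMT1}. The elements of $E$ which act on $Q$ by automorphisms preserving $\omega$ are those which act on $Q'$ by automorphisms preserving $\omega'$. A further truncation to these elements gives the local equivalences of \cite[Theorem 6.9]{CM}.

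2) For $\Gamma=1$, Corollary \ref{c:morita} gives the equivalences of \cite[Theorem 1.2]{H1}, hence those of \cite[Theorem 1.4]{PZ1}. For $\Gamma=1$ and trivial sources, Theorem \ref{t:main} gives the equivalences between normalizers of Brauer pairs found in \cite{BM}.

3) The hypothesis on vertices cannot be omitted from Theorem \ref{t:main}, even for Morita equivalences. Indeed, there are nonisomorphic $2$-groups whose group algebras in characteristic $2$ are isomorphic \cite{GMR}.

4) We do not know whether $[\alpha]$ can be nontrivial when the sources are arbitrary. As in \cite{CM}, our local equivalences are defined over $k$. For lifts to $\mathcal O$ in the case of ungraded Morita equivalences, see \cite{H2}.
\end{remark}

We end this section by showing that diagonal Rickard complexes need not have endopermutation sources, and that the modules $W_Q$ need not be compatible with restriction.

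\begin{example}\label{e:carlson} Let $p$ be odd, let $k$ be algebraically closed, and let $P=C_p\times C_p$. Let $y_1,y_2\in H^2(P,k)$ be the Bocksteins of a basis of $H^1(P,\mathbb F_p)$, and let $\zeta=y_1-\mu y_2$ with $\mu\in k$. We represent $\zeta$ by an extension
\[0\to k\to M\to\Omega\to0,\]
where $\Omega$ is the augmentation ideal of $kP$. Up to projective summands, $M$ is a Heller translate of Carlson's module $L_\zeta$. Since $p$ is odd and $\zeta$ has even degree, $\zeta$ annihilates $\mathrm{Ext}^*_{kP}(L_\zeta,L_\zeta)$, by a theorem of Carlson \cite[Proposition 5.9.6]{Be}. So the extension splits after tensoring with any module in the class $\mathcal I$ of summands of modules $M\otimes V$. This class contains $M^*$ and the projective modules, and it is closed under duality. Consider the complexes
\[T=(k\to M\to kP),\qquad T_1=(\Omega\to kP),\]
with $kP$ in degree $0$. For $U\in\mathcal I$ we have $T\otimes U\simeq T_1\otimes U$, and by duality $T^*\otimes U\simeq T_1^*\otimes U$.

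Both complexes have homology $k$, in degree $0$. So the identity and the form $\str$ give decompositions $T\otimes T^*=k\oplus Z$ and $T_1\otimes T_1^*=k\oplus Z_1$. The complex $Z_1$ is acyclic, and its terms are projective because $\Omega$ is endotrivial. Hence $Z_1\simeq0$. It follows that $U\oplus(Z\otimes U)\simeq U$, so $Z\otimes U\simeq0$, for all $U\in\mathcal I$. By the Krull--Schmidt theorem the terms of $Z$ lie in $\mathcal I$. Therefore $Z\otimes Z^*\simeq0$, and taking $P$-fixed points we see that $Z\simeq0$. Thus $T\otimes T^*\simeq k$, and
\[X=\Ind_{\Delta P}^{P\times P}T\]
is a diagonal Rickard complex for $G=G'=P$ and $\Gamma=1$.

1) Let $\mu\notin\mathbb F_p$. Then $\zeta$ restricts nontrivially to each subgroup of order $p$, so $M$ is free over these subgroups. It is not projective, since $k$ is not periodic. So $M$ has an indecomposable summand with vertex $P$ and of dimension divisible by $p$, and this is not an endopermutation module. The outer terms of $X$ have trivial sources, so the corresponding summand of the middle term occurs in every complex homotopy equivalent to $X$.

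2) Let $\mu=0$, and let $Q$ be the subgroup of order $p$ on which $y_1$ vanishes. The map $k\to M$ is not split, hence negligible, so $W_P=k$. On the other hand $\Res_QT\simeq\Res_QT_1$, so $W_Q$ is the augmentation ideal of $kQ$. Thus $W_Q$ is not a summand of $\Res_QW_P$.

These complexes are quasi-isomorphic to $kP$. We do not know whether two blocks related by a diagonal Rickard complex are always related by one with endopermutation sources.
\end{example}

\section{A local criterion for graded equivalences}\label{s:converse}

In this section $k$ is arbitrary, and $X$ is a diagonal complex as in \ref{n:X} which has endopermutation sources. The following lemma extends a result of S.~Bouc \cite{Bo} on complexes of $p$-permutation modules.

\begin{lemma}\label{l:detect} Let $K$ be a finite group, and let $Z$ be a complex of $kK$-modules with endopermutation sources. Assume that $Z\mult{D,V}$ is acyclic for all nontrivial $p$-subgroups $D$ of $K$ and all $V\in\cW(D)$. Then $Z$ is homotopy equivalent to a complex of projective modules. If $Z$ is also acyclic, then it is contractible.
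\end{lemma}

\begin{proof} After removing contractible summands, we may assume that the differential $d$ lies in the radical of the algebra $\End_{kK}(\bigoplus_iZ^i)$. Suppose that some term is not projective. Among the indecomposable summands of the terms, choose one whose vertex $D$ has the largest order, and let $V$ be its source. Then $D\ne1$, $V\in\cW(D)$, and $M=Z\mult{D,V}$ is nonzero. Let $I=N_K(D,V)$. By Lemma \ref{l:mackey} and the choice of $D$, the terms of $M$ are projective $k(I/D)$-modules. As $M$ is acyclic, it has a contracting homotopy of the form $\Tr_D^I(h)$, where $h\in\End_k(M)$ has degree $-1$.

By Lemma \ref{l:BC}, there is $c\in\End_{kD}(Z)$ which induces $h$ on $M$ and zero on $Z\mult{D,W}$ for $W\not\cong V$. The image of $\tilde h=\Tr_D^K(c)$ in $\End_k(Z)\{D\}$ is that of $\Tr_D^{N_K(D)}(c)$, so $\tilde h$ induces $\Tr_D^I(h)$ on $M$. Then $d\tilde h+\tilde hd$ is nilpotent and induces the identity on $M$, a contradiction. The last assertion is clear.
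\end{proof}

\begin{subsec}\label{n:triple} Let $\tilde G=G\times_\Gamma G\times_\Gamma G'$ and $\tilde L=1\times1\times N'$, so that $\tilde G/\tilde L=\dot G$. Let $X_1$ and $X_2$ be the inflations of $X$ to $\tilde G$ through the maps sending $(g,h,g')$ to $(g,g')$ and to $(h,g')$. Then
\[\cE=\Hom_k(X_2,X_1)^{\tilde L}.\]
By the Mackey formula, the terms of $\Hom_k(X_2,X_1)$ are summands of sums of modules $\Ind_T^{\tilde G}(V_1\otimes V_2^*)$. Here $V_i$ is an endopermutation module for a diagonal subgroup $S_i$ of $\ddot G$, and
\[T=\{(g,h,g')\mid(g,g')\in S_1,\ (h,g')\in S_2\}.\]
All three projections are injective on $T$. The $\tilde L$-fixed points of such a module are therefore induced from $V_1\otimes V_2^*$, regarded as a module for the image of $T$ in $\dot G$. Consequently $\cE$ is a diagonal complex of $k\dot G$-modules with endopermutation sources.
\end{subsec}

\begin{theorem}\label{t:converse} A diagonal complex $X$ with endopermutation sources is a $\Gamma$-graded Rickard complex if and only if the following conditions hold.
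\begin{enumerate}
\item[$1)$] The linked quadruples over any $b$-pair form exactly one $N'$-conjugacy class, and the linked quadruples over any $b'$-pair form exactly one $N$-conjugacy class.
\item[$2)$] For every linked quadruple $(\ddot Q,W,e,e')$, the complex $Y=eX\mult{\ddot Q,W}e'$ is a two-sided tilting complex, that is, the actions on $Y$ give quasi-isomorphisms
\[kC_N(Q)e\to\End_{kC_{N'}(Q')}(Y),\qquad(kC_{N'}(Q')e')^{\mathrm{op}}\to\End_{kC_N(Q)}(Y).\]
\end{enumerate}
It is a $\Gamma$-graded stable complex if and only if these conditions hold for all pairs and quadruples whose $p$-subgroup is nontrivial.
\end{theorem}

\begin{proof} The conditions are necessary by Proposition \ref{p:unique}, since a Rickard complex is a two-sided tilting complex.

For the converse, let $Z$ be the cone of the map $B\to\cE$ given by left multiplication. By \ref{n:triple}, it is a diagonal complex with endopermutation sources. By Lemma \ref{l:detect} and symmetry, it is enough to show that $Z\mult{D,V}$ is acyclic for all $p$-subgroups $D$ of $\dot G$ and all $V\in\cW(D)$, where $D\ne1$ in the stable case. By Lemma \ref{l:mackey}, we may assume that $D$ is diagonal and that $V$ is an endopermutation module.

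We claim that $B\mult{D,V}$ and $\cE\mult{D,V}$ are both acyclic, unless $V=k$ and $D$ is conjugate under $N\times1$ to a subgroup $\Delta Q$. For $B$ this holds because $B$ is a summand of the permutation module $kN$, in which the stabilizer of $n$ is ${}^{(n,1)}\Delta G$. For $\cE$, we apply Proposition \ref{p:fixed} to the inverse image of $D$ in $\tilde G$ and to $\Hom_k(V\otimes X_2,X_1)$. With Lemma \ref{l:BC}, this gives
\[\cE\mult{D,V}\cong\bigoplus_{T,W_1}\Hom_{kC_{\tilde L}(T)}\bigl((V\otimes X_2)\mult{T,W_1},\,X_1\mult{T,W_1}\bigr),\]
where $T$ runs over the classes of complements of $\tilde L$, and $W_1$ over the endopermutation modules in $\cW(T)$. As $D$ is diagonal, $T$ maps isomorphically onto its two images $\ddot Q_1$ and $\ddot Q_2$ in $\ddot G$, and these have the same projection $Q'$ in $G'$. By \ref{n:dade}~1), $V^*\otimes W_1$ is the sum of one module $W_2\in\cW(T)$ and of modules with smaller vertices. So the summand indexed by $(T,W_1)$ is
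\[\Hom_{kC_{N'}(Q')}\bigl(X\mult{\ddot Q_2,W_2},\,X\mult{\ddot Q_1,W_1}\bigr).\]
Suppose that it is not acyclic. Then there are linked quadruples $(\ddot Q_i,W_i,e_i,e')$, for $i=1,2$, over the same pair $(Q',e')$, and $|Q'|=|D|$. By 1), some $(n,1)\in N\times1$ conjugates the second quadruple to the first. The resulting isomorphism $\ddot Q_2\to\ddot Q_1$ is the one given by $T$, since both preserve the coordinate in $G'$. Therefore $D={}^{(n,1)}\Delta Q_2$, and $W_1\cong W_2$ as $kT$-modules. Now
\[V\{T\}\cong(V\otimes W_1^*\otimes W_1)\{T\}\cong\Hom_k(W_2,W_1)\{T\}\ne0.\]
So $V$ has a trivial summand, that is, $V=k$. This proves the claim.

It remains to show that $B\{Q\}\to\cE\{Q\}$ is a quasi-isomorphism for every $p$-subgroup $Q$ of $G$, where $Q\ne1$ in the stable case. Let $e_1$ and $e_2$ be blocks of $kC_N(Q)$. By (\ref{eq:decomp}),
\[e_1\cE\{Q\}e_2\cong\bigoplus_{(\ddot Q,W,e')}\Hom_{kC_{N'}(Q')}\bigl(e_2X\mult{\ddot Q,W}e',\,e_1X\mult{\ddot Q,W}e'\bigr).\]
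A summand is acyclic unless both quadruples $(\ddot Q,W,e_i,e')$ are linked. In that case, by 1), they are conjugate under an element $(n,1)$ normalizing $\ddot Q$. Then $n\in C_N(Q)$, so $e_1=e_2$, and $(Q,e_1)$ is a $b$-pair. Finally, if $(Q,e)$ is a $b$-pair, then by 1) exactly one summand of $e\cE\{Q\}e$ is not acyclic, and by 2) the map from $kC_N(Q)e$ to this summand is a quasi-isomorphism. Since $B\{Q\}$ is the product of these algebras $kC_N(Q)e$, the proof is complete.
\end{proof}

\begin{remark} 1) Suppose that the restriction of $X$ to $N\times N'$ is a Rickard complex for $B$ and $B'$. By the case $\Gamma=1$ of Theorem \ref{t:converse}, the two conditions hold for all $p$-subgroups of $N$ and $N'$. So $X$ is a graded Rickard complex if and only if they also hold for the $p$-subgroups with nontrivial image in $\Gamma$. If $\Gamma$ is a $p'$-group there are no such subgroups, in agreement with \cite[Theorem 5.2.5]{M2}.

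2) In contrast with Theorem \ref{t:main}, the converse needs a hypothesis on sources. Let $N=N'=1$ and $G=G'=P$, and let $X=k\oplus M$, with $P$ and $M$ as in Example \ref{e:carlson}~1). Then $M\mult{Q,W}=0$ for all $Q\ne1$ and all $W$, so the two conditions hold for all nontrivial subgroups. But $X$ is not a stable complex, since $\End_k(X)$ has $k\oplus M$ as a summand.
\end{remark}

\end{document}
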